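# Monroe's rule with Borda scores on single-peaked electorates: hardness and near-optimal algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betzler, Slinko and Uhlmann proved that Monroe's rule is NP-hard on single-peaked profiles for a specially constructed misrepresentation function. They asked whether the same holds for Borda scores, with which Monroe defined the rule. We prove that it does. The problem is NP-complete, and W[2]-hard in the committee size, even for one-dimensional Euclidean profiles in which every candidate is some voter's first choice. We also give two algorithms for all single-peaked profiles. One is quasi-polynomial when each winner represents polylogarithmically many voters. The other is subexponential in the total misrepresentation. Under the Exponential Time Hypothesis, both exponents are optimal up to logarithmic factors.

## 1. Introduction

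An election has $n\ge2$ voters, each with a strict ranking of $m\ge2$ candidates. The *Borda misrepresentation* $r_v(c)$ is the number of candidates that voter $v$ prefers to $c$. Her *peak* $p_v$ is her first choice.

For a committee size $k\le\min(n,m)$, put $\ell=\lfloor n/k\rfloor$ and $q=\lceil n/k\rceil$. A *solution* is a map $w$ from voters to candidates whose image consists of exactly $k$ *winners*, each representing between $\ell$ and $q$ voters. Its *cost* is $\sum_v r_v(w(v))$. The problem **Borda-Monroe** asks, given the rankings, $k$ and an integer $R$, whether some solution has cost at most $R$. For a fixed set of winners, a cheapest assignment is found by minimum-cost flow [9].

A profile is:

- *single-peaked* if the candidates can be ordered on an axis so that every prefix of every ranking is an interval;
- *1-Euclidean* if voters and candidates can be placed on the real line so that every voter ranks the candidates by distance;
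- *narcissistic* if every candidate is the peak of some voter.

Every 1-Euclidean profile is both single-peaked and single-crossing. An axis of a single-peaked profile can be found in polynomial time (see [5]), so we assume it is given. Logarithms are to base 2. ETH and SETH denote the Exponential Time Hypothesis and its strong form.

### Previous results

Betzler, Slinko and Uhlmann [1] gave polynomial-time algorithms on single-peaked profiles for the Chamberlin–Courant rule, for minimax Monroe and for approval Monroe. Their Theorem 11 shows that the classical Monroe rule is NP-hard on this domain, with $q=3$, for a voter-dependent misrepresentation function with ties. They left open three questions about single-peaked profiles:

1. Is Borda-Monroe solvable in polynomial time?
2. Is Monroe's rule fixed-parameter tractable in $k$, or in $R$?
3. Is the *multiset model*, in which one candidate may hold several seats, solvable in polynomial time?

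The first question is repeated in the survey of Elkind, Lackner and Peters [5] and is marked open by Chen, Hatschka and Simola [2, Table 1].

Skowron, Yu, Faliszewski and Elkind [10] proved Borda-Monroe NP-hard on single-crossing profiles and left the narcissistic single-crossing case open. On unrestricted profiles, the problem is W[2]-hard in $k$ and polynomial for each fixed $R$ [1]. Chen and Roy [3] proved it W[1]-hard in $R$ on unrestricted profiles.

### New results

**Theorem 1.** The following hold on 1-Euclidean profiles.

- **(a)** Borda-Monroe is NP-complete and W[2]-hard in $k$. Under ETH it has no $\phi(k)(n+m)^{o(k)}$-time algorithm for any computable $\phi$. All three statements hold even for narcissistic 1-Euclidean profiles.
- **(b)** Under SETH, for every fixed $k\ge2$ and $\varepsilon>0$, it has no $m^{k-\varepsilon}n^{O(1)}$-time algorithm.
- **(c)** The multiset model with Borda scores is NP-hard and W[2]-hard in $k$.

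Trying all committees takes time $m^k n^{O(1)}$, so by (b) exhaustive search is essentially optimal even on a line.

**Theorem 2.** On single-peaked profiles, Borda-Monroe can be solved

- **(a)** in time $2^{O(q\log n\log m)}$;
- **(b)** in time $2^{O(\sqrt R\,\log^{3/2}R)}(n+m)^{O(1)}$, for $R\ge2$.

**Theorem 3.** Under ETH, Borda-Monroe on single-peaked profiles has no algorithm with running time $2^{o(q+\sqrt R+\sqrt{n+m})}(n+m)^{O(1)}$.

Theorem 1 settles questions 1 and 3, the parameter $k$ in question 2, and the narcissistic question of [10]. It strengthens the hardness theorems of [1] and [10] to Borda scores on a subdomain of both of their domains.

Theorem 2(b) settles the parameter $R$ for Borda scores. Theorem 2(a) shows that the restriction $q=3$ in [1, Theorem 11] cannot be kept for Borda scores, unless all of NP is solvable in quasi-polynomial time.

## 2. The source problem

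**Block Cover.** The input consists of disjoint *blocks* $B_1,\dots,B_k$ of $N$ *options* each, an integer $d\ge2$, *clients* $1,\dots,F$ with $F=kd$, and a value $f(i,c)\in\{0,1\}$ for each client $i$ and option $c$. Client $i$ *accepts* $c$ if $f(i,c)=0$. The question is whether one can choose $c_j\in B_j$ for each $j$, and partition the clients into $k$ groups of size $d$, so that everyone in group $j$ accepts $c_j$.

**Lemma 4.**

- **(a)** Block Cover is NP-hard and W[2]-hard in $k$. Under ETH it has no $\phi(k)(N+F)^{o(k)}$-time algorithm.
- **(b)** Under SETH, for fixed $k\ge2$ and $0<\varepsilon<1$, it has no $N^{k-\varepsilon}F^{O(1)}$-time algorithm, even allowing extra factors polynomial in $\log N$.
- **(c)** Under ETH, its restriction to $N=2$ and $d=3$ has no $2^{o(k)}$-time algorithm.

*Proof.* In each case we pad the number of clients to $kd$ with clients who accept everything, as in [1, Theorem 1].

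(a) Hitting Set with solution size $k$ is NP-hard and W[2]-hard. Under ETH it has no algorithm running in time $\phi(k)$ times the input size to the power $o(k)$ [4, Chapters 13–14]. Given $s\ge2$ sets, let each block be a copy of the universe and put $d=s$. Each set becomes a client who accepts the copies of its elements. One group can hold all these clients, so the instance is positive exactly when there is a hitting set of size at most $k$.

(b) We use the variable-splitting idea of Pătraşcu and Williams [8]. Take a CNF formula with $\nu$ variables and $s\ge2$ clauses. After adding unused variables, split the variables into $k$ parts of size $\lceil\nu/k\rceil$. Block $j$ consists of the truth assignments to part $j$. Put $d=s$, and let each clause be a client who accepts the partial assignments that satisfy it. The instance is positive exactly when the formula is satisfiable. The stated algorithm would decide this in time $2^{(1-\varepsilon/k)\nu}(\nu+s)^{O(1)}$, contradicting SETH.

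(c) Under ETH, 3-SAT with $s$ clauses has no $2^{o(s)}$-time algorithm [6]. Following Tovey [11], replace the occurrences of each variable by distinct variables linked by a cycle of implications. This gives an equisatisfiable formula with $k\le3s$ variables, each occurring in at most three clauses. Let block $j$ consist of the two values of variable $j$, and let the clauses be clients as in (b). A variable satisfies at most three clauses, so groups of size $d=3$ suffice. ∎

## 3. Hardness on the Euclidean line

Clients will pull the winners to the left, and further voters, called *anchors*, will pull them to the right. Inside each block the two effects cancel exactly, leaving only the table $f$. As in [10], extra candidates are used to adjust Borda ranks.

### 3.1 Construction

Given a Block Cover instance, put
$$\sigma=F+1,\qquad D=\tfrac12F(F+1)+kN\sigma F+1,\qquad M=k(D+N).$$

The *main candidates* are $0,1,\dots,M$. Split $1,\dots,M$ into consecutive intervals
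$$S_1,B_1,S_2,B_2,\dots,S_k,B_k,\qquad |S_j|=D,\quad |B_j|=N,$$
identifying $B_j$ with block $j$. Its last element is $t_j=j(D+N)$.

For a main candidate $c$, let $b(c)$ be the number of options in $[0,c]$. Define
$$\pi(c)=c+Fb(c),\qquad 
\eta_i(c)=\begin{cases}f(i,c)&\text{if $c$ is an option},\\ F+1-i&\text{otherwise},\end{cases}$$
$$g(c,i)=Fb(c)+i+\eta_i(c).$$
The increment $\pi(c)-\pi(c-1)$ is $\sigma$ if $c$ is an option, and $1$ otherwise. Also $\eta_i(c)\ge0$, with equality exactly when $c$ is an option that $i$ accepts.

The function $g$ is nondecreasing in the lexicographic order of the pairs $(c,i)$. For fixed $c$, this holds because $f$ takes values in $\{0,1\}$ and $g(c,\cdot)$ is constant when $c$ is not an option. Between consecutive candidates,
$$g(c,F)\le Fb(c)+F+1\le g(c+1,1).$$

**Positions of candidates.** Place main candidate $c$ at $y_c=2^{M+1}+2^c$. The numbers
$$\theta(c,i)=y_c+\frac{i}{F+1}$$
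exceed $2^{M+1}$ and increase strictly in lexicographic order. Since $g$ is nondecreasing, we can choose $g(M,F)$ distinct rationals $z>2^{M+1}$, none equal to a value of $\theta$, so that exactly $g(c,i)$ of them lie below $\theta(c,i)$ for every $(c,i)$. For example, space the required number evenly in each gap. Place an *auxiliary candidate* at $-z$ for each such $z$.

**Clients.** Client $i$ is a voter at $-i/(2F+2)$. She ranks the main candidates in increasing order. She prefers the auxiliary candidate at $-z$ to main candidate $c$ exactly when $z<\theta(c,i)$. Therefore
$$r_i(c)=c+g(c,i)=\pi(c)+i+\eta_i(c)\qquad(0\le c\le M).\tag{1}$$

**Anchors.** For each $j$, place $d\sigma$ voters, the *$j$-anchors*, at $y_{t_j}$. They rank $t_j,t_j-1,\dots,0$ first, then $t_j+1,\dots,M$, and then the auxiliary candidates. So a $j$-anchor $v$ has
$$r_v(c)=t_j-c\quad(0\le c\le t_j),\qquad r_v(c)=c\quad(t_j<c\le M),\tag{2}$$
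and her misrepresentation for every auxiliary candidate exceeds $M$.

No voter has a tie in distances. The committee size is $k$, so every winner represents exactly $q=d(\sigma+1)>2F$ voters. There are $q-d$ anchors of each index. Set
$$R=\tfrac12F(F+1)+d\sum_{j=1}^k\pi(t_j).$$

The election has
$$n=F(F+2),\qquad m=O(k^2F^2N).\tag{3}$$
The coordinates have polynomially many bits. The rankings and the axis can be written down directly from $g$, without the coordinates, in time $N(F+\log N)^{O(1)}$.

### 3.2 Correctness

**Proposition 5.** The election has a solution of cost at most $R$ if and only if the Block Cover instance is positive.

*Proof.* Suppose a main candidate $c\le t_j$ represents all $j$-anchors and a set $G$ of $d$ clients. By (1) and (2), these voters cost
$$d\sigma(t_j-c)+d\pi(c)+\sum_{i\in G}\bigl(i+\eta_i(c)\bigr)\ \ge\ d\pi(t_j)+\sum_{i\in G}\bigl(i+\eta_i(c)\bigr).\tag{4}$$
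The inequality holds because the increments of $\pi$ are at most $\sigma$. It is an equality when $c\in B_j$. Summing over $j$, a Block Cover solution gives a solution of cost exactly $R$.

Conversely, fix a solution of cost at most $R$.

*Step 1: charging.* We charge voters at positions in $\{1,\dots,M\}$ as follows.

- A client assigned to a main candidate $c$ is charged at $1,\dots,c$. Other clients are not charged.
- A $j$-anchor assigned to a main candidate $c\le t_j$ is charged at $c+1,\dots,t_j$.
- A $j$-anchor assigned to a main candidate $c>t_j$ is charged at $1,\dots,c$.
- An anchor assigned to an auxiliary candidate is charged at every position.

Each voter is charged at most as many times as her cost. Writing $L(t)$ for the number of voters charged at $t$, we get $\sum_tL(t)\le R$.

Put $e_j=d(k-j+1)\le F$. Since $\pi(t_j)=j(D+\sigma N)$, the choice of $D$ gives
$$R=\tfrac12F(F+1)+(D+\sigma N)\sum_je_j\ <\ D\sum_je_j+D.\tag{5}$$

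*Step 2: a lower bound on $S_j$.* Fix $t\in S_j$, and let $\omega(t)$ be the number of winners among the main candidates $[t,M]$. Call the anchors of index at least $j$ *late*. There are $(k-j+1)(q-d)$ late anchors. Two kinds of voters are certainly charged at $t$:

- voters assigned into $[t,M]$ who are not late anchors;
- late anchors who are not assigned into $[t,M]$.

If $\omega(t)\le k-j$, the second kind gives
$$L(t)\ge(k-j+1)(q-d)-(k-j)q=q-e_j>e_j.$$
If $\omega(t)\ge k-j+1$, let $x$ be the number of voters of the second kind. The first kind then numbers $q\omega(t)-(k-j+1)(q-d)+x$. Hence
$$L(t)\ge e_j+q\bigl(\omega(t)-(k-j+1)\bigr)+2x.$$
In both cases $L(t)\ge e_j$. Equality forces $\omega(t)=k-j+1$ and forces every late anchor to be assigned into $[t,M]$.

*Step 3: the structure of the solution.* Each $S_j$ contains a position $s_j$ with $L(s_j)=e_j$. Otherwise $\sum_tL(t)\ge D\sum_je_j+D$, contradicting (5).

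Put $s_{k+1}=M+1$. Since $\omega(s_j)=k-j+1$ for all $j$, each interval $[s_j,s_{j+1})$ contains exactly one winner $c_j$, and there are no other winners.

In particular, all $F$ clients are charged at $s_1$. Since $L(s_1)=e_1=F$, no anchor is charged there. So no anchor is assigned to the right of her peak. Together with Step 2, this shows that every $j$-anchor is assigned into $[s_j,t_j]\subseteq[s_j,s_{j+1})$. Thus $c_j\le t_j$, and $c_j$ represents exactly the $j$-anchors and $d$ clients.

*Step 4: decoding.* Summing (4), the cost is at least $R+\sum_i\eta_i(w(i))$. So $\eta_i(w(i))=0$ for every client $i$. Each $c_j$ is therefore an option accepted by its $d$ clients. It lies in $[s_j,t_j]$, so it belongs to $B_j$. ∎

### 3.3 Making the profile narcissistic

**Lemma 6.** A 1-Euclidean instance with $k\mid n$, given with rational coordinates, can be transformed in polynomial time into an equivalent narcissistic 1-Euclidean instance with the same $k$.

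*Proof.* Replace each voter by $\lambda=2km^2+1$ copies. Add $k$ new voters at each candidate, shifted slightly to avoid ties. The profile is now narcissistic, and each winner must represent $\lambda q+m$ voters. Let $\mathrm{OPT}$ and $\mathrm{OPT}'$ be the old and new optimal costs.

Copying an old optimum and giving each winner $m$ new voters shows that $\mathrm{OPT}'\le\lambda\,\mathrm{OPT}+km^2$.

Conversely, take a new optimum and delete the new voters. Each winner retains at most $\lambda q+m$ voters. By moving at most $km$ voters, at extra cost at most $km^2$, we give each winner exactly $\lambda q$. Dividing by $\lambda$ yields a fractional assignment of the original voters to this committee. By integrality of minimum-cost flow, it costs at least $\mathrm{OPT}$. Hence $\mathrm{OPT}'\ge\lambda\,\mathrm{OPT}-km^2$.

It follows that $\mathrm{OPT}\le R$ if and only if $\mathrm{OPT}'\le\lambda R+km^2$. ∎

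**Proof of Theorem 1.** Membership in NP is clear. The construction and Lemma 6 take polynomial time and preserve $k$, so (a) follows from Lemma 4(a) and Proposition 5. Part (b) follows from Lemma 4(b), Proposition 5, the sizes in (3) and the construction time stated after (3). For (c), the proof of Proposition 5 is unchanged when winners are counted with multiplicity. ∎

## 4. Algorithms

Number the candidates $1,\dots,m$ along the axis. We use two properties of single-peaked Borda scores.

**(P1)** If $c'$ lies weakly between $p_v$ and $c$, then $r_v(c)\ge r_v(c')+|c-c'|$. In particular, $r_v(c)\ge|c-p_v|$.

This holds because ranks increase strictly with each step away from the peak.

**(P2)** Let $a\le c\le b$. For each voter $v$, the inequality $r_v(x)\le r_v(c)+(b-a)$ holds for all $x\in[a,c]$ or for all $x\in[c,b]$.

If $p_v\le a$ or $p_v\ge b$, this follows from (P1). Otherwise $a<p_v<b$, and by symmetry we may assume that $v$ prefers $a$ to $b$. Every candidate she prefers to $a$ then lies in $(a,b)$, so $r_v(a)<b-a$. For $x\in[a,c]$, single-peakedness gives $r_v(x)\le\max\{r_v(a),r_v(c)\}$, which proves (P2).

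### 4.1 Few voters cross a losing candidate

Say that $v$ *crosses* a non-winner $h$ if $p_v\le h<w(v)$ or $w(v)<h<p_v$.

**Lemma 7.** Let $w$ be an optimal solution, and let $K\ge1$ satisfy $|w(v)-p_v|\le K$ for all $v$. Then every non-winner is crossed by at most $4q\log(2K)$ voters.

*Proof.* Fix a non-winner $h$. By symmetry, it suffices to show that at most $2q\log(2K)$ voters satisfy $p_v\le h<w(v)$. List these voters as $v_1,v_2,\dots$ in nondecreasing order of $\delta_i=w(v_i)-h\in[1,K]$. We claim that
$$\delta_{i+2q}\ge2\delta_i\quad\text{whenever $v_{i+2q}$ exists}.\tag{6}$$
This bounds the length of the list by $2q(\lfloor\log K\rfloor+1)$, as required.

Suppose (6) fails for some $i$. Put
$$a=w(v_i),\qquad c=w(v_{i+q}),\qquad b=w(v_{i+2q}),$$
so that $b-a<a-h$. Let $X=\{v_i,\dots,v_{i+2q}\}$ and $Z=w^{-1}(c)$. We will lower the cost by replacing the winner $c$ with $h$.

Among the first $q$ members of $X$, at least $q-|Z\cap X|\ge|Z\setminus X|$ lie outside $Z$. Their representatives are in $[a,c)$. Likewise, at least $|Z\setminus X|$ of the last $q$ members lie outside $Z$, with representatives in $(c,b]$. By (P2), we can therefore give the voters $u\in Z\setminus X$ distinct *partners* $u'\in X\setminus Z$ such that
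$$r_u(w(u'))\le r_u(c)+(b-a).$$

Move each $u\in Z\setminus X$ to her partner's representative. Move all partners, and all voters in $Z\cap X$, to $h$. Now $h$ represents $|Z|$ voters, $c$ represents none, and every other winner represents as many as before. So this is a solution.

Each $u$ loses at most $b-a$, while by (P1) her partner gains at least $a-h>b-a$. Each voter in the nonempty set $Z\cap X$ gains strictly. The cost decreases, a contradiction. ∎

### 4.2 Dynamic programming over the losing candidates

For an interval $I$ of candidates, let $V_I$ be the set of voters with peaks in $I$. An *$(I,\kappa)$-assignment* is a map $V_I\to I$ with exactly $\kappa$ winners, each representing between $\ell$ and $q$ voters. It is *$T$-thin* if each non-winner in $I$ is crossed by at most $T$ voters of $V_I$.

**Lemma 8.** In time $(|V_I|+1)^{2T}(n+m)^{O(1)}$ one can find a cheapest $T$-thin $(I,\kappa)$-assignment, or report that none exists.

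*Proof.* Write $I=[a,b]$ and $P_h=\{v\in V_I:p_v\le h\}$. Build an acyclic digraph with source $(a-1,\emptyset)$ and sink $(b+1,V_I)$. Its other nodes are the pairs $(h,X)$ with
$$h\in I,\qquad X\subseteq V_I,\qquad |X\triangle P_h|\le T.$$
Such a node says that $h$ is a non-winner and that $X$ is the set of voters assigned to its left. The voters crossing $h$ are then exactly those in $X\triangle P_h$.

Draw an arc from $(h,X)$ to $(h',X')$ if $h<h'$, $X\subseteq X'$, and the voters in $X'\setminus X$ can be assigned to $h+1,\dots,h'-1$ with each of these candidates receiving between $\ell$ and $q$ voters. When $h'=h+1$, this requires $X'=X$. The weight of the arc is the least cost of such an assignment, computed by minimum-cost flow.

A source–sink path with exactly $|I|-\kappa$ inner nodes yields a $T$-thin $(I,\kappa)$-assignment whose cost is the weight of the path. Conversely, listing the non-winners of any $T$-thin $(I,\kappa)$-assignment gives such a path, of weight at most its cost.

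There are at most $|I|(|V_I|+1)^T+2$ nodes. A lightest path with the prescribed number of nodes is found by dynamic programming within the stated time. ∎

**Proof of Theorem 2(a).** By Lemma 7 with $K=m$, every optimal solution is $T$-thin for $T=\lfloor4q\log(2m)\rfloor$. Apply Lemma 8 with $I=[1,m]$ and $\kappa=k$. ∎

**Proof of Theorem 2(b).** Suppose an optimal solution $w$ has cost at most $R$. Call the gap between two adjacent candidates *used* if it separates $p_v$ from $w(v)$ for some voter $v$. By (P1), at most $R$ gaps are used. Cut the axis at all unused gaps. This splits it into intervals $I$ with $|I|\le R+1$, and on each of them $w$ restricts to an $(I,\kappa)$-assignment for some $\kappa$. Call these restrictions the *pieces* of $w$.

For every interval $I$ with $|I|\le R+1$ and every $0\le\kappa\le|I|$, we compute an $(I,\kappa)$-assignment or report failure. We guarantee that if $w$ has a piece with these parameters, then we find an assignment that costs no more than that piece. Put $\tau=\sqrt{R/\log R}$.

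*Case $q\le\tau$.* If $|V_I|>q(R+1)$, no assignment exists. Otherwise apply Lemma 8 with $T=\lfloor4q\log(2R)\rfloor$. By (P1) and Lemma 7 with $K=R$, every piece is $T$-thin, so the guarantee holds. Apart from polynomial factors, the time is
$$2^{O(\tau\log^2R)}=2^{O(\sqrt R\log^{3/2}R)}.$$

*Case $q>\tau$.* Here $\ell\ge q/2>\tau/2$. Let $H$ be the set of candidates in $I$ that are the peak of at least $\ell/2$ voters. Under $w$, at most $R$ voters are *displaced*, meaning not assigned to their peaks. In a piece on $I$:

- each winner outside $H$ represents at least $\ell/2$ displaced voters;
- each non-winner in $H$ is the peak of at least $\ell/2$ displaced voters.

So the winner set of the piece differs from $H$ in at most $4R/\ell\le8R/\tau$ candidates. Try all $\kappa$-subsets of $I$ this close to $H$, and solve a flow problem for each. Their number is at most
$$(R+2)^{8R/\tau}=2^{O(\sqrt R\log^{3/2}R)}.$$

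Finally, find a cheapest combination of computed assignments whose intervals partition the axis and whose winner counts sum to $k$. This is a polynomial-time dynamic program, with states recording a prefix of the axis and the number of winners used. Every such combination is a solution. If $w$ exists, the guarantee provides a combination of cost at most $R$. ∎

## 5. The matching lower bound

The Euclidean construction has too large a cost to prove Theorem 3. We use a more economical single-peaked construction.

Take a Block Cover instance with $N=2$ and $d=3$, so that $F=3k$. Put
$$A=7F,\qquad R=kA+6k(k+1).$$
The candidates are the integers $-R,\dots,2k$ in their natural order. Identify block $j$ with $B_j=\{2j-1,2j\}$. The committee size is $k$.

**Clients.** Client $i$ merges the sequences $0,-1,\dots,-R$ and $1,2,\dots,2k$, placing each positive $c$ after exactly $c+1+f(i,c)$ nonpositive candidates. This is possible because that number is nondecreasing in $c$ and at most $2k+2\le R+1$. Thus
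$$r_i(c)=2c+f(i,c)\qquad(1\le c\le2k).$$

**Anchors.** For each $j$ there are $2A+6$ voters called $j$-anchors. Of these, $A$ begin with $2j-1\succ2j$, and $A+6$ begin with $2j\succ2j-1$. All continue with
$$2j-2\succ2j-3\succ\dots\succ-R\succ2j+1\succ\dots\succ2k.$$

All rankings are single-peaked. Every winner represents exactly $q=2A+9$ voters, and there are $q-3$ anchors of each index.

For $c\in B_j$, let $\alpha(c)$ be the total cost of assigning all $j$-anchors to $c$. Then $\alpha(2j)=A$ and $\alpha(2j-1)=A+6$, so
$$\alpha(c)+6c=A+12j\quad(c\in B_j),\qquad\sum_{j=1}^k(A+12j)=R.\tag{7}$$

**Proposition 9.** This election has a solution of cost at most $R$ if and only if the Block Cover instance is positive.

*Proof.* Given a Block Cover solution, assign the $j$-anchors and group $j$ to $c_j$. By (7), the cost is $R$.

Conversely, fix a solution of cost at most $R$. No $j$-anchor is assigned to the right of $2j$, since that alone would cost more than $R$. As $j(q-3)>(j-1)q$, at least $j$ winners lie in $[-R,2j]$, for every $0\le j\le k$.

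Call $j\in\{0,\dots,k\}$ *bad* if more than $j$ winners lie in $[-R,2j]$. Let $\beta$ be the number of bad indices. We first show that $\beta=0$.

*Cost of the clients.* If $j$ is not bad, then $k-j$ winners lie to the right of $2j$. They represent no anchor of index at most $j$, so they represent at least $3(k-j)$ clients. A client assigned to any candidate $c$ costs at least $4\,|\{j\ge0:2j<c\}|-2$. Hence the clients cost at least
$$12\sum_{j\text{ not bad}}(k-j)-2F\ \ge\ 6k(k+1)-4F\beta-2F.\tag{8}$$

*Cost of the anchors.* Say that an anchor *passes* $j\ge0$ if her index exceeds $j$ and her representative is at most $2j$. If $j$ is bad, the number of anchors passing $j$ is at least
$$(j+1)q-j(q-3)-F\ge q-F.$$
An anchor who passes $x\ge1$ indices costs at least $2x\ge x+1$. So the anchors cost at least $\beta(q-F)$ plus the number of anchors not assigned to their peaks.

If both members of $B_j$ win, then at least $(j-1)+2$ winners lie in $[-R,2j]$, so $j$ is bad. Thus at least $k-\beta$ blocks contain a non-winner, and each such non-winner is the peak of at least $A$ anchors. The anchors therefore cost at least
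$$\beta(q-F)+(k-\beta)A.\tag{9}$$

Adding (8) and (9), the total cost is at least
$$R+\beta(q-A-5F)-2F=R+\beta(2F+9)-2F.$$
This forces $\beta=0$. Consequently each $B_j$ contains exactly one winner $c_j$, and there are no other winners.

*Decoding.* Each $j$-anchor is assigned either to $c_j$ or to a winner further left. In the second case call her *misplaced*. She then costs at least 2, whereas she would cost at most 1 at $c_j$.

We have $\sum_vw(v)=q\sum_jc_j$, and the anchors contribute at most $(q-3)\sum_jc_j$ to this sum. So the clients satisfy $\sum_iw(i)\ge3\sum_jc_j$. The total cost is therefore at least
$$\sum_j\bigl(\alpha(c_j)+6c_j\bigr)+\sum_if(i,w(i))+\#\{\text{misplaced anchors}\}.$$
By (7), the first sum equals $R$. So no anchor is misplaced, and every client accepts her representative. Each $c_j$ then represents exactly three clients, which gives a Block Cover solution. ∎

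**Proof of Theorem 3.** The construction takes polynomial time and has $q=O(k)$ and $R,n,m=O(k^2)$. An algorithm as in the theorem would solve Block Cover with $N=2$ and $d=3$ in time $2^{o(k)}$, contradicting Lemma 4(c). ∎

## 6. Remaining questions

Two related questions on single-peaked profiles are not settled here. The first is whether Borda-Monroe is polynomial, rather than quasi-polynomial, for each fixed $q$. The second is whether fixed-parameter tractability in $R$ extends from Borda scores to arbitrary integer misrepresentation functions with ties.
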